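\documentclass[10pt,oneside,a4paper]{article}

\usepackage[fleqn]{amsmath}
\usepackage{amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\Af}{\mathscr{A}}\newcommand{\Tf}{\mathscr{T}}
\newcommand{\Cs}{\mathcal{C}}\newcommand{\Ds}{\mathcal{D}}\newcommand{\Es}{\mathcal{E}}
\newcommand{\Is}{\mathcal{I}}\newcommand{\Os}{\mathcal{O}}\newcommand{\Rs}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}}\newcommand{\G}{\mathcal{G}}
\newcommand{\Eg}{\mathfrak{E}}\newcommand{\Gg}{\mathfrak{G}}
\newcommand{\CC}{\mathbb{C}}\newcommand{\TT}{\mathbb{T}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ev}{ev}\DeclareMathOperator{\Mat}{Mat}
\renewcommand{\emph}{\textbf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{\textbf{A Matrix Proof of the Horizontally Categorified Gel'fand Duality}}
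\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}\noindent
We give a short proof of the duality, due to P.~Bertozzini, R.~Conti and W.~Lewkeeratiyutkul, between commutative full C*-categories and spaceoids. One finite frame for each object turns such a category into a category of matrix-valued functions, whose values form the required spaceoid. One norm identity then accounts for all the morphisms. Apart from general topology, only the classical Gel'fand theory of commutative C*-algebras is used.

\medskip\noindent
MSC-2020: 46M15, 46L08, 46M20, 46L87.
\end{abstract}

\section{Introduction}

Gel'fand duality recovers a compact Hausdorff space from its continuous functions, and the Serre-Swan theorem recovers a vector bundle from its sections. The two meet in a commutative full C*-category, whose diagonal blocks are algebras of functions and whose other blocks are modules of sections of line bundles. P.~Bertozzini-R.~Conti-W.~Lewkeeratiyutkul gathered these line bundles into a single rank-one Fell bundle, called a spaceoid. Their main result~\cite[Theorem~6.4]{BCL} says that a section functor $\Gamma$ and a spectrum functor $\Sigma$ put spaceoids in duality with small commutative full C*-categories.

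The original proof begins by building the spectrum. It classifies the $\CC$-valued $*$-functors of an abstract C*-category, using quotient categories and the canonical isomorphisms between diagonal blocks obtained in~\cite{BCL2}. It then makes a disjoint union of quotients into a Fell bundle, and treats in turn the functoriality of $\Sigma$, the two transforms and their naturality.

Here we reverse the order and obtain the anti-equivalence before any spectrum is defined. Two observations suffice.
\begin{itemize}
\item
Fix an object $O$ and choose, for each object $A$, a finite row $u_A$ of arrows $O\to A$ with $u_Au_A^*=1_A$. Then $x\mapsto u_A^*xu_B$ turns all arrows into matrix-valued functions on one space, composition into the matrix product, and involution into the matrix adjoint. The spaceoid sits inside trivial bundles of matrices, from which it inherits its topology and its continuous operations.
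\item
Let $\omega$ be a one-dimensional representation of a category of sections. Computing $\|\omega(\sigma)\|$ once from $\sigma\sigma^*$ and once from $\sigma^*\sigma$ shows that $\omega$ factors through evaluation at a single point. This determines all the morphisms, and later the spectrum too.
\end{itemize}
We use no result of~\cite{BCL,BCL2}, no Serre-Swan theorem, no Rieffel correspondence, and no theorem producing a bundle topology from a family of sections.

\medskip

Sections~\ref{sec: A} and~\ref{sec: T} describe the two categories, with one standard lemma for each. Section~\ref{sec: G} is the heart of the paper: it proves that $\Gamma$ is essentially surjective and fully faithful. Sections~\ref{sec: S} and~\ref{sec: D} check that the inverse of $\Gamma$ is the very functor $\Sigma$ of~\cite{BCL}, with the same Gel'fand and evaluation transforms, so that theorem~\ref{th: main} is the original statement in full. Section~\ref{sec: out} records two by-products.

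\medskip

The closest related works known to us are the following. P.~Bertozzini-R.~Conti-W.~Lewkeeratiyutkul-K.~Rutamorn~\cite{BCLR} remove the fullness assumption, keeping the plan of the original proof, and equivalent descriptions of spaceoids are compared in~\cite{BCL3}. V.~Deaconu-A.~Kumjian-B.~Ramazan~\cite[Theorem~5.6]{DKR} attach a Fell line bundle to every saturated Abelian Fell bundle over an \'etale groupoid. Their argument concerns objects only, and it quotes both the Rieffel homeomorphism and I.~Raeburn's description of imprimitivity bimodules by line bundles. Reconstruction and duality theorems in much wider settings are due to A.~Buss-R.~Exel~\cite{BE} and T.~Bice~\cite{Bi}.

Our tools are classical. Passing from a finite frame to a matrix projection is the usual device in the Morita theory of unital C*-algebras (see M.~Rieffel~\cite{R}, M.~Frank-D.~Larson~\cite{FL} and, for C*-categories, I.~Dell'Ambrogio-G.~Tabuada~\cite{DT}). Reading a bundle off a projection, and a bundle map off a map of sections, goes back to R.~Swan~\cite{S}; see also A.~Takahashi~\cite{T}. The averaging in lemma~\ref{lem: sec} is A.~Gleason's~\cite{G}. Our contribution is to apply these tools to the whole category at once, which leaves no compatibility between separate blocks to be verified.

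\section{Category $\Af$ of commutative full C*-categories}\label{sec: A}

\begin{definition}[\cite{GLR,BCL}]
A \emph{C*-category} $\Cs$ has complex Banach spaces of arrows $\Cs_{AB}:=\Hom_\Cs(B,A)$, bilinear compositions, and conjugate-linear maps $*:\Cs_{AB}\to\Cs_{BA}$, subject to
\[
x^{**}=x,\quad (xy)^*=y^*x^*,\quad \|xy\|\le\|x\|\,\|y\|,\quad \|x^*x\|=\|x\|^2,\quad x^*x\ge0 .
\]
It is \emph{commutative} if every $\Cs_{AA}$ is commutative, and \emph{one-dimensional} if every $\Cs_{AB}$ has dimension one. It is \emph{full} if, for all $A,B$, the products $xy^*$ with $x,y\in\Cs_{AB}$ span a dense subspace of $\Cs_{AA}$.
\end{definition}

Our C*-categories are small and have at least one object. All $*$-functors are linear and preserve identities. They are contractive, because $*$-homomorphisms of C*-algebras are contractive and $\|x\|^2=\|x^*x\|$; hence the bijective ones are isometric. The category $\Af$ consists of the commutative full C*-categories and the object-bijective $*$-functors.

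In a one-dimensional C*-category $\Ds$ we have $\Ds_{AA}=\CC1_A$, so the axioms give
\begin{equation}\label{eq: one}
ee^*=\|e\|^2\,1_A,\qquad e^*e=\|e\|^2\,1_B,\qquad e\in\Ds_{AB}.
\end{equation}

\begin{lemma}\label{lem: frame}
For any objects $A,O$ of a full C*-category $\Cs$, there is a finite row $u=(u_1,\dots,u_n)$ of elements of $\Cs_{AO}$ with $uu^*=\sum_iu_iu_i^*=1_A$.
\end{lemma}
\begin{proof}
A dense ideal of a unital C*-algebra contains the identity, so $1_A=\sum_{i=1}^nx_iy_i^*$ with $x_i,y_i\in\Cs_{AO}$. Put $z_i:=x_i+y_i$. Then
$h:=\sum_iz_iz_i^*=2\cdot1_A+\sum_i(x_ix_i^*+y_iy_i^*)$
is positive and invertible, and we take $u_i:=h^{-1/2}z_i$.
\end{proof}

\section{Category $\Tf$ of spaceoids}\label{sec: T}

A Banach bundle~\cite{FD} is a continuous open surjection $\pi:\Es\to Y$ of Hausdorff spaces whose fibers are Banach spaces. Addition, scalar multiplication and norm must be continuous, and the sets $\{e \mid \pi(e)\in U,\ \|e\|<\varepsilon\}$, for open $U\ni y$ and $\varepsilon>0$, must form a neighborhood base at $0_y$.

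\begin{definition}
Let $X$ be a compact Hausdorff space and $\Os$ a non-empty discrete space. A \emph{spaceoid} over $(X,\Os)$ is a Banach bundle $\Es\to X\times\Os\times\Os$ in which, for every $p\in X$, the fibers $\Es_{p_{AB}}$ over the points $(p,A,B)$ are the spaces of arrows of a one-dimensional C*-category $\Es_p$ with objects $\Os$. Composition and involution are required to be continuous for the topology of $\Es$.

A \emph{morphism} $(f,\F):\Es_1\to\Es_2$ consists of a continuous map $f:X_1\to X_2$, a bijection $f_\Rs:\Os_1\to\Os_2$, and $*$-functors $\F_p:(\Es_2)_{f(p)}\to(\Es_1)_p$ acting on objects by $f_\Rs^{-1}$, such that $(p,e)\mapsto\F_p(e)$ is continuous on the pull-back $\{(p,e)\in X_1\times\Es_2\mid e\in(\Es_2)_{f(p)}\}$.
\end{definition}

The composite $(g,\G)\circ(f,\F)$ is given by $g\circ f$, $g_\Rs\circ f_\Rs$ and the functors $\F_p\circ\G_{f(p)}$. This is the category $\Tf$ of unital rank-one Fell bundles of~\cite[Section~3]{BCL}, written out fiber by fiber. We regard the part $\Es_{AB}$ of $\Es$ lying over $X\times\{(A,B)\}$ as a bundle over $X$. Sections are always continuous.

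The next lemma is the familiar fact that $\Es_{AB}$ is a Hermitian line bundle. It is quoted from~\cite{FD} in~\cite{BCL}; we include a proof.

\begin{lemma}\label{lem: sec}
Let $\Es$ be a spaceoid.
\begin{itemize}
\item[(a)] Every $e\in\Es_{AB}$ is a value of a section $\sigma$ of $\Es_{AB}$ with $\sup_q\|\sigma_q\|=\|e\|$.
\item[(b)] If a section $\tau$ of $\Es_{AB}$ has no zero on an open set $U$, then $(q,z)\mapsto z\tau_q$ is a homeomorphism of $U\times\CC$ onto $\Es_{AB}|_U$. We write $c_\tau$ for the coordinate $z$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) We may assume $\|e\|=1$. Let $S$ be the space of unit vectors of $\Es_{AB}$. The projection $S\to X$ is open, since an open $V\subset S$ has the same image as the open set $\{d\ne0\mid d/\|d\|\in V\}$. Its fibers are the orbits of the circle group $\TT$. Thus $S/\TT=X$, and $S$ is compact because the orbit map of a compact group action is proper. Tietze's theorem gives a continuous $\phi:S\to\CC$ with $|\phi|\le1$ and $\phi(te)=\bar t$ for $t\in\TT$. With $dt$ the normalized Haar measure, the continuous map
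\[
s\mapsto\Big(\int_\TT t\,\phi(ts)\,dt\Big)\,s
\]
is constant on orbits, has values of norm at most one, and fixes $e$. It descends to the required section.

(b) For $d$ over $q$ we have $c_\tau(d)=\langle\tau_q\mid d\rangle/\|\tau_q\|^2$. The fiberwise inner product is continuous, because polarization expresses it through the norm.
\end{proof}

\section{The section functor $\Gamma$}\label{sec: G}

For a spaceoid $\Es$, let $\Gamma(\Es)_{AB}$ be the space of sections of $\Es_{AB}$, with pointwise operations and the supremum norm. It is complete by lemma~\ref{lem: sec}. Write $|\sigma|\in C(X)$ for the function $p\mapsto\|\sigma_p\|$. By~\eqref{eq: one},
\begin{equation}\label{eq: mod}
\sigma\sigma^*=|\sigma|^2\,1_A,\qquad\sigma^*\sigma=|\sigma|^2\,1_B,\qquad\sigma\in\Gamma(\Es)_{AB}.
\end{equation}
For fixed $A,B$ the functions $|\sigma|$ have no common zero. Hence the field of identities $1_A$ is continuous, being locally $\sigma\sigma^*/|\sigma|^2$, and lemma~\ref{lem: sec}(b) gives $\Gamma(\Es)_{AA}=C(X)1_A$. For the same reason the elements $\sigma\sigma^*$ lie in no common maximal ideal. So $\Gamma(\Es)$ is a commutative full C*-category with objects $\Os$.

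The evaluations $\ev_p:\Gamma(\Es)\to\Es_p$ are surjective $*$-functors. A morphism $(f,\F):\Es_1\to\Es_2$ induces the $*$-functor $\Gamma_{(f,\F)}:\Gamma(\Es_2)\to\Gamma(\Es_1)$, equal to $f_\Rs^{-1}$ on objects, with
\begin{equation}\label{eq: gamma}
\ev_p\circ\,\Gamma_{(f,\F)}=\F_p\circ\ev_{f(p)},\qquad p\in X_1 .
\end{equation}
This formula makes $\Gamma:\Tf\to\Af$ a contravariant functor.

\begin{theorem}\label{th: obj}
Every commutative full C*-category $\Cs$ is isomorphic to $\Gamma(\Es)$ for some spaceoid $\Es$.
\end{theorem}
\begin{proof}
Fix an object $O$ and identify $\Cs_{OO}$ with $C(X)$ by the Gel'fand theorem. For each object $A$ take a row $u_A$, of length $n_A$, as in lemma~\ref{lem: frame}, and put
\[
M(x):=u_A^*\,x\,u_B\in\Mat_{n_A\times n_B}(C(X)),\qquad x\in\Cs_{AB}.
\]
Then $M(x^*)=M(x)^*$, and $M(x)M(y)=M(xy)$ because $u_Bu_B^*=1_B$. In particular $P_A:=M(1_A)=u_A^*u_A$ is a projection, and $M$ is a linear bijection
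\begin{equation}\label{eq: mat}
\Cs_{AB}\to P_A\Mat_{n_A\times n_B}(C(X))P_B,\qquad\text{with inverse}\quad m\mapsto u_A\,m\,u_B^* .
\end{equation}

We claim that the rank $r$ of $P_A(p)$ is one, for all $p\in X$. The map $x\mapsto M(x)(p)$ carries the commutative algebra $\Cs_{AA}$ onto $P_A(p)\Mat_{n_A}(\CC)P_A(p)\simeq\Mat_r(\CC)$, so $r\le1$. If $r=0$, all the functions $x^*y=(x^*u_A)P_A(u_A^*y)$, with $x,y\in\Cs_{AO}$, vanish at $p$. This contradicts fullness.

Now let $\Es$ be the disjoint union of the spaces
\[
\Es_{AB}:=\{(p,m)\in X\times\Mat_{n_A\times n_B}(\CC)\mid m=P_A(p)\,m\,P_B(p)\},
\]
with the subspace topology and with the product, adjoint and operator norm of matrices. Then $\Es_p$ is the C*-category of linear maps between the ranges of the projections $P_A(p)$, so it is one-dimensional. The map $\Es_{AB}\to X$ is open, since each $(p,m)$ lies on the section $q\mapsto(q,P_A(q)mP_B(q))$. The other topological axioms are inherited from the trivial bundles of matrices. Thus $\Es$ is a spaceoid. The sections of $\Es_{AB}$ are exactly the matrix-valued functions in~\eqref{eq: mat}, so $M:\Cs\to\Gamma(\Es)$ is an isomorphism.
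\end{proof}

\begin{lemma}\label{lem: point}
Let $\omega$ be a $*$-functor from $\Gamma(\Es)$ to a one-dimensional C*-category $\Ds$. Then $\omega=\gamma\circ\ev_p$ for a unique point $p\in X$ and a unique $*$-functor $\gamma:\Es_p\to\Ds$. Moreover, for all objects $A$, all $h\in C(X)$ and all $\sigma\in\Gamma(\Es)$,
\begin{equation}\label{eq: point}
\omega(h1_A)=h(p)1_{\omega(A)},\qquad\|\omega(\sigma)\|=\|\sigma_p\| .
\end{equation}
\end{lemma}
\begin{proof}
On $\Gamma(\Es)_{AA}=C(X)1_A$ the functor $\omega$ is a character, hence evaluation at some point $p_A$. For $\sigma\in\Gamma(\Es)_{AB}$, formula~\eqref{eq: mod} gives
\[
\|\sigma_{p_A}\|^2=\|\omega(\sigma\sigma^*)\|=\|\omega(\sigma)\|^2=\|\omega(\sigma^*\sigma)\|=\|\sigma_{p_B}\|^2 .
\]
If $p_A\ne p_B$, we contradict this by taking a section that is non-zero at $p_A$ and multiplying it by a function equal to $1$ at $p_A$ and to $0$ at $p_B$. So all the $p_A$ are one point $p$, and~\eqref{eq: point} holds. Thus $\omega$ vanishes on the kernel of the surjection $\ev_p$ and factors uniquely through it. Any factorization through $\ev_q$ gives $\omega(h1_A)=h(q)1_{\omega(A)}$ for all $h$, so $q=p$.
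\end{proof}

\begin{theorem}\label{th: mor}
Every morphism $\Phi:\Gamma(\Es_2)\to\Gamma(\Es_1)$ in $\Af$ equals $\Gamma_{(f,\F)}$ for exactly one morphism of spaceoids $(f,\F):\Es_1\to\Es_2$.
\end{theorem}
\begin{proof}
The bijection $f_\Rs$ must be the inverse of the object map of $\Phi$. By~\eqref{eq: gamma}, we have to solve
\[
\F_p\circ\ev_{f(p)}=\ev_p\circ\,\Phi,\qquad p\in X_1 .
\]
For each $p$, lemma~\ref{lem: point} gives exactly one solution $(f(p),\F_p)$, and only continuity remains. By~\eqref{eq: point}, $\Phi(h1_A)=(h\circ f)1_{\Phi(A)}$. So $h\circ f$ is continuous for all $h\in C(X_2)$, which means that $f$ is continuous. For $\tau\in\Gamma(\Es_2)_{AB}$, linearity gives
\[
\F_p(e)=c_\tau(e)\,\Phi(\tau)_p
\]
on the open subset of the pull-back where $e\in(\Es_2)_{AB}$ and $\tau_{f(p)}\ne0$. By lemma~\ref{lem: sec}, this expression is continuous and these open sets cover the pull-back.
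\end{proof}

By theorems~\ref{th: obj} and~\ref{th: mor}, $\Gamma$ is an anti-equivalence between $\Tf$ and $\Af$. All that is left is to recognize its inverse.

\section{The spectrum functor $\Sigma$}\label{sec: S}

We recall the formulas of~\cite[Section~5]{BCL}. For $\Cs$ in $\Af$, the set $[\Cs;\CC]$ of $*$-functors $\Cs\to\CC$ is compact for pointwise convergence, being closed in a product of discs. Two of its elements are \emph{unitarily equivalent} if there are scalars $\nu_A\in\TT$ with $\omega'(x)=\overline{\nu_A}\,\omega(x)\,\nu_B$ for all $A,B$ and $x\in\Cs_{AB}$. The quotient space is the \emph{base spectrum} $\Sp_b(\Cs)$. The kernel $\Is_\omega$ of $\omega$ depends only on the class $[\omega]$.

The \emph{spectrum} $\Sigma(\Cs)$ is the disjoint union, over $[\omega]\in\Sp_b(\Cs)$, of the quotients $\Cs/\Is_\omega$ with their quotient norms and operations. For $x\in\Cs_{AB}$ put $\hat x_{[\omega]}:=x+\Is_\omega$. The basic neighborhoods of $\hat x_{[\omega]}$ are
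\begin{equation}\label{eq: nbd}
\{\hat y_q\mid q\in U,\ y\in\Cs_{AB},\ \|\hat y-\hat x\|_\infty<\varepsilon\},\qquad U\ni[\omega]\text{ open},\quad\varepsilon>0 .
\end{equation}
For a morphism $\Phi:\Cs\to\Ds$, the pair $\Sigma^\Phi=(\lambda,\Lambda):\Sigma(\Ds)\to\Sigma(\Cs)$ is given by
\begin{equation}\label{eq: sigma}
\lambda([\omega]):=[\omega\circ\Phi],\qquad\lambda_\Rs(A):=\Phi^{-1}(A),\qquad\Lambda_{[\omega]}(x+\Is_{\omega\circ\Phi}):=\Phi(x)+\Is_\omega .
\end{equation}
We do not assume that these formulas define spaceoids, morphisms or a functor. All three facts will follow from the case $\Cs=\Gamma(\Es)$.

\begin{proposition}\label{prop: base}
Let $\Es$ be a spaceoid. Sending $\omega=\gamma\circ\ev_p\in[\Gamma(\Es);\CC]$ to its point $p$ induces a homeomorphism $\Sp_b(\Gamma(\Es))\to X$. We have $\Is_\omega=\ker\ev_p$, and $\Is_\omega\subset\Is_{\omega'}$ implies $[\omega]=[\omega']$.
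\end{proposition}
\begin{proof}
By~\eqref{eq: point}, $\Is_\omega=\ker\ev_p$. This kernel meets $C(X)1_A$ in the maximal ideal of $p$. Hence $\omega$ and $\omega'$ have the same point whenever $\Is_\omega\subset\Is_{\omega'}$, and in particular when they are equivalent.

Conversely, fix $p\in X$, an object $O$ and unit vectors $v_A\in\Es_{p_{AO}}$. These are unitary by~\eqref{eq: one}, so the equation
\[
\gamma_0(e)1_O=v_A^*\,e\,v_B,\qquad e\in\Es_{p_{AB}},
\]
defines a $*$-functor $\gamma_0:\Es_p\to\CC$. Applying any $*$-functor $\gamma:\Es_p\to\CC$ to this equation gives $\gamma_0(e)=\overline{\gamma(v_A)}\,\gamma(e)\,\gamma(v_B)$, with $\gamma(v_A)\in\TT$. So exactly one class lies over $p$.

The resulting bijection is continuous because $h(p)=\omega(h1_O)$ for $h\in C(X)$. It goes from a compact space to a Hausdorff space, so it is a homeomorphism.
\end{proof}

\section{The Categorified Gel'fand Duality}\label{sec: D}

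\subsection{Evaluation Transform}

The \emph{evaluation transform} of a spaceoid $\Es$ is $\Eg_\Es:=(\eta,\Omega)$. Here $\eta:X\to\Sp_b(\Gamma(\Es))$ is the inverse of the homeomorphism above, $\eta_\Rs$ is the identity, and $\Omega_p(\hat\sigma_{\eta(p)}):=\sigma_p$.

\begin{theorem}\label{th: ev}
The spectrum $\Sigma(\Gamma(\Es))$ is a spaceoid, and $\Eg_\Es:\Es\to\Sigma(\Gamma(\Es))$ is an isomorphism.
\end{theorem}
\begin{proof}
By proposition~\ref{prop: base}, $\Omega_p$ is the bijective $*$-functor $\Gamma(\Es)/\ker\ev_p\to\Es_p$ induced by $\ev_p$. It is isometric by lemma~\ref{lem: sec}(a). Identify $\Sigma(\Gamma(\Es))$ with $\Es$ through $\eta$ and $\Omega$, so that $\hat\sigma$ becomes $\sigma$. We only need to compare the topologies.

The set~\eqref{eq: nbd}, for $x=\sigma$, becomes the tube
\[
\{d\in\Es_{q_{AB}}\mid q\in U,\ \|d-\sigma_q\|<\varepsilon\}.
\]
Indeed, it is clearly contained in the tube. Conversely, for $d$ in the tube, lemma~\ref{lem: sec}(a) gives a section $\tau$ with $\|\tau\|<\varepsilon$ and $d=(\sigma+\tau)_q$. In a chart from lemma~\ref{lem: sec}(b), the tubes with $U\ni p$ are seen to form a neighborhood base at $\sigma_p$ for the topology of $\Es$.
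\end{proof}

\subsection{Gel'fand Transform}

\begin{theorem}\label{th: gel}
For every $\Cs$ in $\Af$, the spectrum $\Sigma(\Cs)$ is a spaceoid, and the \emph{Gel'fand transform} $\Gg_\Cs:x\mapsto\hat x$ is an isometric isomorphism of $\Cs$ onto $\Gamma(\Sigma(\Cs))$.
\end{theorem}
\begin{proof}
The definitions of $\Sigma(\Cs)$ and $\hat x$ are invariant under isomorphisms of C*-categories, so by theorem~\ref{th: obj} we may take $\Cs=\Gamma(\Es)$. The identification in theorem~\ref{th: ev} takes $\hat\sigma$ to $\sigma$, that is,
\begin{equation}\label{eq: tri}
\Gg_{\Gamma(\Es)}=(\Gamma_{\Eg_\Es})^{-1},
\end{equation}
and both claims follow.
\end{proof}

\subsection{Duality}

\begin{theorem}[{\cite[Theorem~6.4]{BCL}}]\label{th: main}
The formulas of section~\ref{sec: S} define a contravariant functor $\Sigma:\Af\to\Tf$, and the transforms $\Gg:\mathrm{Id}_\Af\to\Gamma\circ\Sigma$ and $\Eg:\mathrm{Id}_\Tf\to\Sigma\circ\Gamma$ are natural isomorphisms. Thus $(\Gamma,\Sigma)$ is a duality between $\Tf$ and $\Af$.
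\end{theorem}
\begin{proof}
Let $\Phi:\Cs\to\Ds$ be a morphism in $\Af$. By theorems~\ref{th: mor} and~\ref{th: gel}, there is a morphism $(f,\F):\Sigma(\Ds)\to\Sigma(\Cs)$ with $\Gamma_{(f,\F)}\circ\Gg_\Cs=\Gg_\Ds\circ\Phi$. If $f([\omega])=[\omega']$, this equation reads
\[
\F_{[\omega]}(x+\Is_{\omega'})=\Phi(x)+\Is_\omega,\qquad x\in\Cs .
\]
Hence $\Is_{\omega'}\subset\Is_{\omega\circ\Phi}$. Proposition~\ref{prop: base} applies to $\Cs$ by theorem~\ref{th: obj}, and gives $[\omega']=[\omega\circ\Phi]$. So $(f,\F)$ is the pair~\eqref{eq: sigma}. In other words, $\Sigma^\Phi$ is a morphism of spaceoids and
\begin{equation}\label{eq: nat}
\Gamma_{\Sigma^\Phi}=\Gg_\Ds\circ\Phi\circ\Gg_\Cs^{-1}.
\end{equation}
The right-hand side respects compositions and identities, and $\Gamma$ is faithful. Therefore $\Sigma$ is a contravariant functor, and~\eqref{eq: nat} is the naturality of $\Gg$.

Finally, let $m:\Es_1\to\Es_2$ be a morphism of spaceoids. By~\eqref{eq: tri} and~\eqref{eq: nat}, $\Gamma$ sends both $\Sigma^{\Gamma_m}\circ\Eg_{\Es_1}$ and $\Eg_{\Es_2}\circ m$ to $\Gamma_m\circ\Gg_{\Gamma(\Es_2)}^{-1}$. These two morphisms are therefore equal, which is the naturality of $\Eg$.
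\end{proof}

\section{Applications and Outlook}\label{sec: out}

The argument has two immediate by-products.
\begin{itemize}
\item
Every spaceoid is isomorphic to one of the form $\Es_{AB}=\Hom(L_B,L_A)$, for a family of Hermitian line bundles $L_A$ over $X$, with the usual composition and adjoint. To see this, apply the proof of theorem~\ref{th: obj} to $\Gamma(\Es)$, let $L_A$ be the range of $P_A$, and use theorem~\ref{th: mor}.
\item
Bijectivity on objects served only to write the object map of $\F_p$ as $f_\Rs^{-1}$. If a morphism of spaceoids carries instead an arbitrary map $\Os_2\to\Os_1$, the same proofs give a duality for all $*$-functors between commutative full C*-categories. This is the extension anticipated in~\cite[Section~8]{BCL}.
\end{itemize}
Fullness and the presence of identities, on the other hand, are what provide the finite frames of lemma~\ref{lem: frame}. The present proof does not cover the non-full duality of~\cite{BCLR}, and it would be interesting to know whether that result admits a similar treatment.

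{\small
\begin{thebibliography}{BCLR}

\bibitem[BCL1]{BCL}
P.~Bertozzini, R.~Conti, W.~Lewkeeratiyutkul, A Horizontal Categorification of Gel'fand Duality, \textit{Adv. Math.} 226 (2011), 584--607; arXiv:0812.3601.

\bibitem[BCL2]{BCL2}
P.~Bertozzini, R.~Conti, W.~Lewkeeratiyutkul, A Spectral Theorem for Imprimitivity C*-bimodules, arXiv:0812.3596.

\bibitem[BCL3]{BCL3}
P.~Bertozzini, R.~Conti, W.~Lewkeeratiyutkul, Enriched Fell Bundles and Spaceoids, arXiv:1112.5999.

\bibitem[BCLR]{BCLR}
P.~Bertozzini, R.~Conti, W.~Lewkeeratiyutkul, K.~Rutamorn, Spectral Theory for Non-full Commutative C*-categories, arXiv:2502.00995.

\bibitem[Bi]{Bi}
T.~Bice, Dauns-Hofmann-Kumjian-Renault Duality for Fell Bundles and Structured C*-Algebras, arXiv:2104.12415.

\bibitem[BE]{BE}
A.~Buss, R.~Exel, Fell Bundles over Inverse Semigroups and Twisted \'Etale Groupoids, arXiv:0903.3388.

\bibitem[DKR]{DKR}
V.~Deaconu, A.~Kumjian, B.~Ramazan, Fell Bundles Associated to Groupoid Morphisms, arXiv:math/0612746.

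\bibitem[DT]{DT}
I.~Dell'Ambrogio, G.~Tabuada, Morita Homotopy Theory of C*-categories, arXiv:1112.5563.

\bibitem[FD]{FD}
J.~Fell, R.~Doran, \textit{Representations of $*$-Algebras, Locally Compact Groups, and Banach $*$-Algebraic Bundles}, Vol.~1, Academic Press (1988).

\bibitem[FL]{FL}
M.~Frank, D.~Larson, Frames in Hilbert C*-modules and C*-algebras, \textit{J. Operator Theory} 48 (2002), 273--314.

\bibitem[GLR]{GLR}
P.~Ghez, R.~Lima, J.~Roberts, W*-categories, \textit{Pacific J. Math.} 120 (1985), 79--109.

\bibitem[G]{G}
A.~Gleason, Spaces with a Compact Lie Group of Transformations, \textit{Proc. Amer. Math. Soc.} 1 (1950), 35--43.

\bibitem[R]{R}
M.~Rieffel, C*-algebras Associated with Irrational Rotations, \textit{Pacific J. Math.} 93 (1981), 415--429.

\bibitem[S]{S}
R.~Swan, Vector Bundles and Projective Modules, \textit{Trans. Amer. Math. Soc.} 105 (1962), 264--277.

\bibitem[T]{T}
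A.~Takahashi, A Duality between Hilbert Modules and Fields of Hilbert Spaces, \textit{Rev. Colombiana Mat.} 13 (1979), 93--120.

\end{thebibliography}
}

\end{document}
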